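\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\lmod}{\mathrm{LMod}}
\newcommand{\lcomod}{\mathrm{LComod}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Arc}{\operatorname{Arc}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
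\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\title{On quasi-categories of comodules and\\ formal groups over valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we classify quasi-categories of comodules in terms of formal groups, beyond the Landweber exact case. Together with the Landweber exact $\bS$-algebras, we treat a class of noetherian $\bS$-algebras which contains $BP\langle n\rangle$, $k(n)$, and every even $\bE_2$-ring whose coefficient ring is excellent of finite dimension. We prove that the quasi-categories of comodules over $A\otimes A$ and over $B\otimes B$ are equivalent if and only if the formal groups of $A$ and $B$ have the same specializations to large valuation rings. For Landweber exact algebras this is Torii's theorem together with its converse. In general the invariant is finer than the height and the Bousfield class. The main step is a nilpotence theorem with a uniform exponent, in which valuation rings take the place of fields.
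\end{abstract}

\section{Introduction}

Complex orientations connect stable homotopy theory with the geometry of formal groups. A complex oriented ring spectrum $A$ gives a map from $\Spec A_*$ to the moduli stack of formal groups, and this map is flat when $A$ is Landweber exact. In that case Hovey--Strickland~\cite{HS} and Naumann~\cite{Naumann} proved that the abelian category of $A_*A$-comodules is determined by the image of the map, which is described by one height $\hgt_pA$ for each prime $p$.

Torii~\cite{Torii} lifted this result to spectra. He associated to every $\bS$-algebra $A$ a quasi-category $\lcomod_{\Gamma(A)}(\Sp)$ of comodules over $A\otimes A$, and proved that two Landweber exact $\bS$-algebras with equal heights give equivalent quasi-categories. In the $p$-local case of finite height $n$ he identified the common value with the quasi-category $L_n\Sp$ of $E(n)$-local spectra.

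Many basic spectra, such as $ku$, $BP\langle n\rangle$, $k(n)$, and the proper quotients of Morava $E$-theory, are not Landweber exact. In this paper we extend Torii's theorem to such spectra and prove its converse. The complete invariant is again the image in the moduli stack, provided that the image is tested on valuation rings.

First, we describe the invariant. A \emph{test ring} is a complete valuation ring of rank one with algebraically closed fraction field. An \emph{extension} of test rings is an injective local homomorphism. An \emph{arc} is a pair $(V,F)$ of a test ring $V$ and a formal group law $F$ over $V$. Let $F_R$ be a formal group law over a ring $R$. We say that $(V,F)$ \emph{lies on} $(R,F_R)$ if there are an extension $V\to V'$ and a homomorphism $\psi:R\to V'$ such that $\psi F_R$ and $F$ are isomorphic over $V'$.

Next, we describe the algebras which we add to the Landweber exact ones.

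\begin{definition}\label{def:excellent}
An $\bS$-algebra $A$ is \emph{excellent} if it is an algebra over an even $\bE_2$-ring $Z$ such that the image $R_A$ of $Z_*\to A_*$ is an excellent ring of finite Krull dimension and $A_*$ is a finitely generated $R_A$-module.
\end{definition}

Examples are the even $\bE_2$-rings whose coefficient rings are essentially of finite type over $\bZ$ or over a complete noetherian local ring, their quotients by arbitrary finite sequences, and the $MU$-algebras $BP\langle n\rangle$, $E(n)$, $k(n)$, $K(n)$. No flatness or regularity is required. A complex orientation of $Z$ gives a formal group law $F_A$ over $R_A$. For a Landweber exact $\bS$-algebra $A$ we let $R_A$ be the even part of $A_*$, with its given formal group law $F_A$. In both cases we say that an arc lies on $A$ if it lies on $(R_A,F_A)$.

\begin{theorem}[cf.\ Theorem~\ref{thm:main}]\label{intro:main}
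Let $A$ and $B$ be $\bS$-algebras, each of which is Landweber exact or excellent. There is an equivalence of quasi-categories
\[ \lcomod_{\Gamma(A)}(\Sp)\simeq\lcomod_{\Gamma(B)}(\Sp) \]
if and only if the same arcs lie on $A$ and on $B$.
\end{theorem}

An arc of residue characteristic $p$ lies on a Landweber exact algebra $A$ exactly when its special fiber has height at most $\hgt_pA$. Thus Theorem~\ref{intro:main} contains Torii's theorem.

The main step is a nilpotence theorem. To each arc $(V,F)$ we attach an $\bS$-algebra $Q(V,F)$. In positive residue characteristic it has coefficient ring $V[u^{\pm1}]$ and formal group law $F$, and in residue characteristic zero it is $H\bQ$.

\begin{theorem}[cf.\ Theorem~\ref{thm:nilpotence}]\label{intro:nilpotence}
For every excellent $\bS$-algebra $A$ there is an integer $m$ with the following property. If $X$ is a finite spectrum and $x\in\pi_0X$ vanishes in $Q(V,F)$-homology for every arc $(V,F)$ lying on $A$, then $x^{\otimes m}$ vanishes in $A$-homology.
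\end{theorem}

As applications we obtain new equivalences, and we see that the height is not a complete invariant in general. We denote Morava $E$-theory of height $n\ge1$ by $E_n$.

\begin{theorem}[cf.\ Corollaries~\ref{cor:connective} and~\ref{cor:ramified}]
The algebras $BP\langle n\rangle$ and $\tau_{\ge0}E_n$ have equivalent quasi-categories of comodules. The algebras $E_2/(u_1^r-p)$ for $r\ge1$ have the same heights and the same Bousfield class, but their quasi-categories of comodules are pairwise inequivalent.
\end{theorem}

Some finiteness hypothesis is necessary in Theorem~\ref{intro:main}, even for even commutative $\bS$-algebras (Example~\ref{ex:finiteness}). We do not know whether the structure over $Z$ can be dispensed with when $A_*$ is itself even, commutative, and excellent of finite dimension.

We now indicate the earlier work on which the proofs build. The reduction to nilpotence in \S\ref{sec:criterion} adapts known arguments. Its sufficiency part is a variant of Mathew's theory of descendability~\cite{Mathew} and of Burklund's descent theorem for phantom descendable maps, which is recorded and generalized by Mao--Mondal~\cite[\S5]{MM}. Its necessity part uses an argument of Emmanouil~\cite{Emmanouil}. The nilpotence theorems of Hopkins--Smith~\cite{HopkinsSmith} and Mathew~\cite{Mathew2} test on fields, and their exponents depend on $x$. Theorem~\ref{intro:nilpotence} is modeled instead on two results of commutative algebra: the Brian\c{c}on--Skoda theorem (see \cite{MMRS}) and the descendability of $h$-covers due to Bhatt--Scholze~\cite[\S11]{BS}. Testing on valuation rings of rank one comes from Bhatt--Mathew~\cite{BM}. To transport covers from algebra to spectra we use spherical Witt vectors, which were applied to nilpotence by Burklund--Schlank--Yuan~\cite{BSY}.

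The paper is arranged as follows. In \S\ref{sec:notation} we set up notation. In \S\ref{sec:criterion} we reduce the comparison of comodules to a nilpotence condition. In \S\ref{sec:arcs} we construct the algebras $Q(V,F)$. In \S\ref{sec:classification} we prove the theorems above. In \S\ref{sec:proof} we prove Proposition~\ref{prop:cdh}, the technical descent statement behind Theorem~\ref{intro:nilpotence}.

\section{Notation}\label{sec:notation}

The smash product of spectra is written $\otimes$, and $X_*=\pi_*X$. An $\bS$-algebra is an $\bE_1$-ring, and commutative means $\bE_\infty$. An algebra over an $\bE_2$-ring $Z$ is an algebra object of $\lmod_Z$. A spectrum is even if its odd homotopy groups vanish. When we apply commutative algebra to an evenly graded ring, we forget the grading. We abbreviate $\lcomod_{\Gamma(A)}(\Sp)$ to $\cC_A$.

We let $MP$ be periodic complex cobordism, a commutative $\bS$-algebra with $MP_*=L[u^{\pm1}]$, where $L=\bZ[\ell_1,\ell_2,\ldots]\cong MU_*$ is the Lazard ring. We put $I_{p,n}=(p,v_1,\ldots,v_{n-1})\subset L$. Isomorphic formal group laws over a ring give the same extension of $I_{p,n}$ to that ring. As in \cite{Torii}, a Landweber exact $\bS$-algebra is an $\bS$-algebra $A$ with a map of homotopy ring spectra $MU\to A$ making $A_*$ a graded commutative Landweber exact $MU_*$-algebra. We assume that such algebras are nonzero, and $\hgt_pA$ is the supremum of the $n$ with $A_*/I_{p,n}\ne0$.

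Let $Y$ be an even commutative $\bS$-algebra. For every $f\in Y_0$ the cofiber $Y/f$ admits a $Y$-algebra structure by \cite[Thm.~1]{HW}, and we fix one. For a $Y$-algebra $A$ and a family $(f_\alpha)$ in $Y_0$, we let $A/(f_\alpha)$ be the tensor product over $Y$ of $A$ and all the $Y/f_\alpha$. We shall use the following property.
\begin{itemize}
\item[(Q)] If the family is countable and vanishes in $\pi_0$ of a $Y$-algebra $D$, then every $Y$-algebra map $A\to D$ extends to a $Y$-module map $A/(f_\alpha)\to D$.
\end{itemize}
Indeed, the unit extends to $Y/f_\alpha\to D$ for each $\alpha$, and we multiply by these maps one at a time. We write $Y[T]$, $Y[T^{\pm1}]$, and $Y[T^{1/p^\infty}]$ for the commutative monoid algebras with $|T|=0$.

\section{A criterion for equivalence of quasi-categories of comodules}
\label{sec:criterion}

In this section we translate the existence of an equivalence $\cC_A\simeq\cC_B$ into a condition on finite spectra. Here $A$ and $B$ are arbitrary $\bS$-algebras.

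\subsection{Annihilators}

In this subsection we introduce a preorder on $\bS$-algebras.

\begin{definition}
Let $\cI(A)$ be the collection of elements $x\in\pi_0X$, with $X$ a finite spectrum, whose Hurewicz image in $\pi_0(X\otimes A)$ is zero. We write $A\preceq B$ if there is $m\ge1$ such that $x^{\otimes m}\in\cI(A)$ for all $x\in\cI(B)$.
\end{definition}

The following properties are immediate.
\begin{itemize}
\item[(A1)] We have $x\in\cI(A)$ if and only if $x\otimes A:A\to X\otimes A$ is null, and then $x\otimes N$ is null for every $A$-module $N$. In particular, $\cI(A)$ depends only on the spectrum $A$.
\item[(A2)] A map of spectra $A\to B$ which preserves the unit gives $\cI(A)\subset\cI(B)$. Also $\cI(\prod A_i)=\bigcap\cI(A_i)$.
\item[(A3)] If $N'\to N\to N''$ is a cofiber sequence and $x\otimes N'$ and $y\otimes N''$ are null, then $x\otimes y\otimes N$ is null.
\end{itemize}

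Let $\epsilon:J\to\bS$ be the fiber of the unit of $B$, and let $C_m$ be the cofiber of $J^{\otimes m}\to\bS$. The spectrum $C_m$ has a finite filtration with quotients $J^{\otimes i}\otimes B$ for $0\le i<m$.

\begin{lemma}\label{lem:phantom}
The following are equivalent.
\begin{itemize}
\item[\rm(a)] $A\preceq B$.
\item[\rm(b)] There is $m$ such that $J^{\otimes m}\otimes N\to N$ is zero on homotopy groups for every $A$-module $N$.
\item[\rm(c)] $\lim_n(J^{\otimes n}\otimes N)\simeq0$ for every $A$-module $N$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume (a), with exponent $m$. Write $J$ as a filtered colimit of finite spectra $J_\alpha$. The dual of $J_\alpha\to\bS$ belongs to $\cI(B)$, so $J_\alpha^{\otimes m}\otimes N\to N$ is null by (A1). This gives (b). Applying (b) to the $A$-modules $J^{\otimes n}\otimes N$, we see that the homotopy groups of the tower are pro-zero, which gives (c).

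Suppose that (c) holds and (a) fails. For each $m\ge1$ choose $x_m\in\pi_0X_m$ in $\cI(B)$ with $x_m^{\otimes m}\notin\cI(A)$. Put $N_m=X_m^{\otimes m}\otimes A$ and $N=\bigoplus_mN_m$. Since $x_m$ lifts to $J\otimes X_m$, there is $y_m\in\pi_0(J^{\otimes m}\otimes N_m)$ with $\epsilon^my_m\ne0$. Put $y_0=0$. By (c), the map $(z_n)\mapsto(z_n-\epsilon z_{n+1})$ is bijective on $\prod_n\pi_0(J^{\otimes n}\otimes N)$, and likewise for each $N_m$. Solve $z_n-\epsilon z_{n+1}=y_n$ for $N$. By uniqueness for $N_m$, the $N_m$-component of $z_0$ is $\epsilon^my_m$. Thus $z_0\in\bigoplus_m\pi_0N_m$ has infinitely many nonzero components, a contradiction.
\end{proof}

\begin{lemma}\label{lem:tot}
Suppose $A\preceq B$. Let $M^\bullet$ be a cosimplicial $A$-module such that $B\otimes M^\bullet$ is split. Then $K\otimes\Tot M^\bullet\to\Tot(K\otimes M^\bullet)$ is an equivalence for every spectrum $K$.
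\end{lemma}

\begin{proof}
Put $T_n=\Tot_nM^\bullet$. The tower $\{B\otimes T_n\}$ is pro-constant. Hence so is $\{C_j\otimes T_n\}_n$ for each $j$, say with value $H_j$. Take $m$ as in Lemma~\ref{lem:phantom}(b). For an $A$-module $N$, both maps $J^{\otimes 2m}\otimes N\to J^{\otimes m}\otimes N\to N$ are zero on homotopy groups. The long exact sequences therefore give a natural isomorphism
\[ \pi_*N\cong\operatorname{im}\bigl(\pi_*(C_{2m}\otimes N)\to\pi_*(C_m\otimes N)\bigr). \]
Taking $N=K\otimes T_n$, we see that $\{\pi_*(K\otimes T_n)\}$ is pro-constant and that
\[ \pi_*\Tot(K\otimes M^\bullet)\cong\operatorname{im}\bigl(\pi_*(K\otimes H_{2m})\to\pi_*(K\otimes H_m)\bigr). \]
Thus the exact functor $K\mapsto\Tot(K\otimes M^\bullet)$ preserves direct sums. It therefore preserves colimits, and the lemma follows.
\end{proof}

\subsection{Comparison of comodules}

In this subsection we prove the criterion. By \cite[\S4.2]{Torii}, $\cC_A$ is the quasi-category of coalgebras for the comonad $A\otimes(-)$ on $\lmod_A$. It is stable and cocomplete, and the forgetful functor $U:\cC_A\to\lmod_A$ preserves colimits. Let $\Phi_A:\Sp\to\cC_A$ be the functor $A\otimes(-)$ and $\Psi_A$ its right adjoint. We use two standard facts.
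\begin{itemize}
\item[(C1)] If the limit of the diagram underlying a diagram of comodules is preserved by $A^{\otimes j}\otimes(-)$ for all $j$, then the diagram has a limit in $\cC_A$ and $U$ preserves it (see \cite[\S4.3]{Torii}).
\item[(C2)] For an $A$-module $N$, the comodule $\Phi_AN$ is cofree on $N$ and the unit $N\to\Psi_A\Phi_AN$ is an equivalence.
\end{itemize}

\begin{proposition}\label{prop:criterion}
The quasi-categories $\cC_A$ and $\cC_B$ are equivalent if and only if $A\preceq B$ and $B\preceq A$. In this case there is an equivalence carrying $\Phi_A$ to $\Phi_B$.
\end{proposition}

\begin{proof}
The map of spectra $J\otimes N\to N$ is null for every $B$-module $N$. By (C1), the tower $\{J^{\otimes n}\otimes M\}$ has limit zero for every $M\in\cC_B$. Any equivalence $\cC_A\simeq\cC_B$ preserves limits and colimits, and hence tensor products with spectra. So if one exists, the same statement holds in $\cC_A$. Take $M=\Phi_AN$ for an $A$-module $N$ and apply $\Psi_A$. By (C2) we obtain $\lim_n(J^{\otimes n}\otimes N)\simeq0$. Thus $A\preceq B$ by Lemma~\ref{lem:phantom}, and $B\preceq A$ by symmetry.

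For the converse it suffices to show that $A\preceq B$ implies $\cC_A\simeq\cC_{A\otimes B}$ under $\Sp$. The functor $H:\cC_A\to\lmod_{A\otimes B}$ given by $H(M)=UM\otimes B$ has the right adjoint $G(N)=\Phi_AN$. It is conservative by Lemma~\ref{lem:phantom}(b). By Lemma~\ref{lem:tot} and (C1), every $H$-split cosimplicial object has a limit which is preserved by $H$. Hence $H$ is comonadic by the dual of \cite[Thm.~4.7.3.5]{HA}. The composite $H\Phi_A$ is extension of scalars along $\bS\to A\otimes B$, and its comonad is $H\Phi_A\Psi_AG$. The counit gives a map of comonads $H\Phi_A\Psi_AG\to HG$, which is an equivalence by (C2). This proves the claim.
\end{proof}

\section{Ring spectra associated to arcs}\label{sec:arcs}

In this section we realize arcs by ring spectra and define a class of arcs $\Arc(B)$ for every $\bS$-algebra $B$.

\subsection{Spherical Witt vectors}

In this subsection we collect facts about Witt vectors. There is a functor $\bW$ from perfect $\bF_p$-algebras to connective $p$-complete commutative $\bS$-algebras such that $H\bZ\otimes\bW(P)$ is the Witt ring $W(P)$, and hence $H\bF_p\otimes\bW(P)\simeq P$ (see \cite[Example~5.2.7]{Ell} and \cite[\S2]{BSY}). Thus $\pi_*(N\otimes\bW(P))=N_*\otimes W(P)$ for every spectrum $N$. For $P\to P'$ and a $\bW(P)$-module $N$, the K\"unneth spectral sequence takes the form
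\begin{equation}\label{eq:ss}
\Tor_s^{W(P)}(\pi_tN,W(P'))\Longrightarrow\pi_{s+t}\bigl(N\otimes_{\bW(P)}\bW(P')\bigr).
\end{equation}
We recall that a map of bounded below spectra is an equivalence modulo $p$ if it is an equivalence after smashing with $H\bF_p$.

An element $\xi=(\xi_0,\xi_1,\ldots)\in W(P)$ is \emph{distinguished} if $\xi_1$ is a unit. We use the tilting correspondence in the following form (see \cite[\S3]{BMS} and \cite[Ch.~2]{FF}).
\begin{itemize}
\item[(T1)] A test ring $V$ of residue characteristic $p$ has a tilt $V^\flat$, which is a test ring of characteristic $p$, and a natural surjection $\theta:W(V^\flat)\to V$. Its kernel contains a distinguished element and is generated by any such element. For perfect $P$, every homomorphism $W(P)\to V$ is $\theta\circ W(\alpha)$ for a unique $\alpha:P\to V^\flat$.
\item[(T2)] If $V_1$ is a test ring of characteristic $p$ and $\xi\in W(V_1)$ is distinguished, then $W(V_1)/\xi$ is either zero or a test ring of residue characteristic $p$ with tilt $V_1$.
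\end{itemize}

We put $Y_P=MP\otimes\bW(P)$. This is an even commutative $\bS$-algebra with $\pi_0Y_P=W(P)[\ell_1,\ell_2,\ldots]$.

\begin{lemma}\label{lem:witt}
Let $D$ be a $p$-complete $MP$-algebra and $\rho:W(P)\to D_0$ a homomorphism whose image is central in $D_*$. Then $D$ is equivalent, as an $MP$-algebra, to a $Y_P$-algebra whose structure map induces $\rho$.
\end{lemma}

\begin{proof}
Write $\bW=\bW(P)$ and let $K$ be the fiber of the multiplication $\bW\otimes\bW\to\bW$. Tensor products of perfect rings have no higher Tor \cite[Lem.~3.16]{BS}, so $P\otimes^{\mathbb L}_{P\otimes P}P\simeq P$. Hence $\bW\otimes_{\bW\otimes\bW}K$ vanishes modulo $p$, and
\begin{equation}\label{eq:rigid}
\map_{\bW\otimes\bW}(K,M)\simeq0
\end{equation}
for every $p$-complete $\bW$-module $M$, regarded as a symmetric bimodule. By centrality this applies to $M=\pi_jD$.

The bimodule $K$ is the $\bE_1$-cotangent complex of $\bW$, and the Postnikov tower of $\tau_{\ge0}D$ consists of square-zero extensions \cite[Thm.~7.3.5.1 and Cor.~7.4.1.28]{HA}. By \eqref{eq:rigid}, $\rho$ lifts to a map of $\bS$-algebras $\bW\to D$. Left multiplication through this map makes the right $D$-module $D$ into a $D\otimes\bW$-module. Its endomorphism algebra $D'=\End_{D\otimes\bW}(D)$ is a $Y_P$-algebra, and forgetting the action of $\bW$ gives an $MP$-algebra map
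\[ D'\simeq\map_{\bW\otimes\bW}(\bW,D)\longrightarrow D \]
with cofiber $\map_{\bW\otimes\bW}(K,D)$. This cofiber vanishes by \eqref{eq:rigid} and the Postnikov filtration of $D$, since $K$ is connective.
\end{proof}

\subsection{The algebras $Q(V,F)$}

In this subsection we construct the ring spectra of arcs. Let $P$ be a perfect domain, $\xi\in W(P)$ a distinguished element, and $F$ a formal group law over $W(P)/\xi$. Choose lifts $a_i\in W(P)$ of the images of the $\ell_i$, and put
\[ Q(P,\xi,F)=Y_P/(\xi,\ell_1-a_1,\ell_2-a_2,\ldots). \]
Since $W(P)$ is a domain, its coefficient ring is $(W(P)/\xi)[u^{\pm1}]$. The construction commutes with base change along $\bW(P)\to\bW(P')$.

We say that a $Y_P$-algebra $D$ is \emph{of type} $(\xi,F)$ if $\xi$ and all $\ell_i-a_i$ vanish in $D_0$. By (Q), such an algebra receives a unit-preserving $Y_P$-module map from $Q(P,\xi,F)$. In particular, $\cI(Q(P,\xi,F))$ does not depend on the choices made.

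For an arc $(V,F)$ of residue characteristic $p$ we put $Q(V,F)=Q(V^\flat,\xi,F)$, where $\xi$ is as in (T1). In residue characteristic zero we put $Q(V,F)=H\bQ$.

\begin{lemma}\label{lem:invariance}
The collection $\cI(Q(V,F))$ does not change if $V$ is replaced by an extension or $F$ by an isomorphic law.
\end{lemma}

\begin{proof}
We may assume that the residue characteristic is $p$. An extension $V\to V'$ gives a map of algebras $Q(V,F)\to Q(V',F)$ which is faithfully flat on coefficients. This proves the first assertion.

Put $Q=Q(V,F)$. The ring $\pi_0(Q\otimes MP)=V[b_0^{\pm1},b_1,\ldots]$ classifies isomorphisms from $F$ to another law. Suppose that $b_i\mapsto\beta_i$ classifies $F\cong F'$. Lift the $\beta_i$ to $W(V^\flat)$ and form $Q'=(Q\otimes MP)/(b_i-\beta_i)$ over $Y_{V^\flat}\otimes MP$. The map $Q\to Q'$ is an equivalence, and $Q'$ is of type $(\xi,F')$ with respect to the second copy of $MP$. Hence $\cI(Q(V,F'))\subset\cI(Q)$, and equality follows by symmetry.
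\end{proof}

Fix a nonzero nonunit $\varpi\in V$. We call a $V$-algebra $T$ \emph{pure} if $\varpi^j\notin\varpi^{j+1}T$ for all $j\ge0$.

\begin{lemma}\label{lem:pure}
If $T$ is pure, then $V/a\to T/aT$ is injective for every $a\in V$. A commutative $V$-algebra is pure if and only if it admits a $V$-algebra map to an extension of $V$.
\end{lemma}

\begin{proof}
Suppose that $c\in V\setminus aV$ maps into $aT$. Then $c\ne0$ and $a=ce$ with $e$ a nonunit, so $c\in ce^kT$ for all $k$. Since $V$ has rank one, we can choose $j$ and $k$ with $c\mid\varpi^j$ and $\varpi^{j+1}\mid ce^k$. Then $\varpi^j\in\varpi^{j+1}T$. This proves the first assertion.

An algebra which maps to an extension is clearly pure. Let $T$ be commutative and pure. In the quotient of $T$ by its $\varpi$-power torsion, $\varpi$ is a nonunit and a nonzerodivisor. So there are primes $\mathfrak p\subset\mathfrak n$ of $T$ with $\varpi\in\mathfrak n\setminus\mathfrak p$. Choose a valuation ring dominating $(T/\mathfrak p)_{\mathfrak n}$, divide it by $\bigcap_j(\varpi^j)$, and localize at $\sqrt{(\varpi)}$. The result has rank one, and $\varpi$ is a nonzero nonunit in it. Passing to the completed algebraic closure gives the required extension.
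\end{proof}

\begin{proposition}\label{prop:arc}
Let $B$ be an $\bS$-algebra and $Q=Q(V,F)$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] $\cI(B)\subset\cI(Q)$.
\item[\rm(b)] $Q\preceq B$.
\item[\rm(c)] In positive residue characteristic, the $V$-algebra $\pi_0(Q\otimes B)$ is pure. In residue characteristic zero, $H\bQ\otimes B\ne0$.
\end{itemize}
\end{proposition}

\begin{proof}
Clearly (a) implies (b). If $H\bQ\otimes B=0$, then $\cI(B)$ contains a positive integer, no power of which lies in $\cI(H\bQ)$. Otherwise $\cI(B)\subset\cI(H\bQ\otimes B)=\cI(H\bQ)$. This settles residue characteristic zero.

Now let the residue characteristic be $p$, and put $T=\pi_0(Q\otimes B)$. For nonzero $a\in V$ let $Q/a$ be the cofiber of a lift of $a$ to $W(V^\flat)$. Assume (b), and take $m$ as in Lemma~\ref{lem:phantom}(b). Suppose $\varpi^j\in\varpi^{j+1}T$, and put $M=Q/\varpi^k$ with $k=jm+1$. The homotopy groups of $M\otimes J^{\otimes i}\otimes B$ are $T$-modules killed by $\varpi^{2k}$. Since $\varpi^j\in\varpi^{j+2k}T$, they are killed by $\varpi^j$. Hence $\pi_0(M\otimes C_m)$ is killed by $\varpi^{jm}$. But it contains $\pi_0M=V/\varpi^k$, a contradiction. Thus (b) implies (c).

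Assume (c), and let $X$ be finite. The homotopy groups of $X\otimes Q$ are finitely presented over the valuation ring $V$. They are therefore finite sums of cyclic modules and have projective dimension at most one. Hence $X\otimes Q$ is a finite sum of suspensions of modules $Q$ and $Q/a$. For each such module $M$ the map $M_*\to(M\otimes B)_*$ is injective by Lemma~\ref{lem:pure}. So $\pi_0(X\otimes Q)\to\pi_0(X\otimes Q\otimes B)$ is injective, which gives (a).
\end{proof}

We let $\Arc(B)$ be the class of arcs which satisfy these conditions.

The next proposition is the source of the uniform exponent.

\begin{proposition}\label{prop:cdh}
Let $P$ be the perfection of $k[[T_1,\ldots,T_d]]$, where $k$ is a perfect field of characteristic $p$. Let $\xi\in W(P)$ be distinguished and $F$ a formal group law over $W(P)/\xi$. Suppose that $x\in\cI(Q(V,\phi F))$ for every homomorphism $\phi$ from $W(P)/\xi$ to a test ring $V$ of residue characteristic $p$. Then the Hurewicz image of $x^{\otimes(d+1)^2}$ in $Q(P,\xi,F)$-homology is divisible by every power of $p$.
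\end{proposition}

The proof is given in \S\ref{sec:proof}.

\section{Comodules over excellent and Landweber exact algebras}
\label{sec:classification}

In this section we prove the main theorems. We first cover an excellent algebra by algebras over regular rings, and then cover these by algebras of type $(\xi,F)$.

\subsection{Presented algebras}

In this subsection we replace the $\bE_2$-ring in Definition~\ref{def:excellent} by a commutative one.

A \emph{presented algebra} $(Y,A,R)$ consists of an even commutative $MP$-algebra $Y$, an excellent quotient ring $R$ of $Y_0$ of finite Krull dimension, and a $Y$-algebra $A$. We require that $Y_0\to A_0$ factors through $R$ and that $A_0$ and $A_1$ are finitely generated over $R$. It is \emph{faithful} if $R\to A_0$ is injective. We let $F_R$ be the formal group law classified by $L\to R$.

\begin{lemma}\label{lem:presentation}
For an excellent algebra $A$ there is a faithful presented algebra $(Y,A',R)$ such that $\cI(A')=\cI(A)$, the ring $R$ is a localization of $R_A[w]$, and the same arcs lie on $A$ and on $(R,F_R)$.
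\end{lemma}

\begin{proof}
We have $\pi_0(Z\otimes MP)\cong Z_*[b_1,b_2,\ldots]$, and after setting all $b_i=0$ the map from $L$ classifies the formal group law of $Z$. Let $Z'$ and $A''$ be obtained from $Z\otimes MP[w]$ and $A\otimes MP[w]$ by inverting $w+a$ for all $a\in\pi_0(Z\otimes MP)$. Then $Z'$ is an even $\bE_2$-algebra over $MP$, the ring $Z'_0$ is generated by its units, and $A''$ is a $Z'$-algebra.

Choose a surjection from a free abelian group $\Lambda$ onto $(Z'_0)^\times$. It is induced by a pointed map $K(\Lambda,2)\to B^2GL_1(Z')$, because the source has only even cells and the target has only even homotopy groups. Looping twice gives a map of $\bE_2$-algebras over $MP$
\[ Y=MP[\Lambda]\longrightarrow Z' \]
which is surjective on homotopy groups. Lift the $b_i$ to $Y_0$ and put
\[ A'=A''/(b_1,b_2,\ldots),\qquad R=R_A[w][(w+a)^{-1}\mid a\in R_A]. \]
For every spectrum $X$, the groups $\pi_0(X\otimes A')$ and $\pi_1(X\otimes A')$ are the base changes to $R$ of the even and odd parts of $A_*(X)$. The map $R_A\to R$ is faithfully flat and carries $F_A$ to $F_R$. This proves everything except the assertion on arcs. That follows from Lemma~\ref{lem:pure}, since $V\otimes_{R_A}R$ is pure for every $R_A\to V$.
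\end{proof}

\subsection{Covers of finite type}

In this subsection we fix a presented algebra $(Y,A,R)$ and prove a form of $h$-descent for it.

For $C=R[T_1,\ldots,T_k]/(f_1,\ldots,f_l)$ we lift the $f_j$ to $Y_0[T]$ and put $A_C=A[T]/(f_1,\ldots,f_l)$. Then $(Y[T],A_C,C)$ is a presented algebra. We claim that an $R$-algebra map $C\to C'$ gives
\begin{equation}\label{eq:monotone}
\cI(A_C)\subset\cI(A_{C'}).
\end{equation}
Let $T'$ be the variables of $C'$, and let $g_i\in Y_0[T']$ lift the image of $T_i$. The algebra $A_{C'}[T]/(T_i-g_i)$ is equivalent to $A_{C'}$, and the $f_j$ vanish in it. So \eqref{eq:monotone} follows from (Q) and (A2). In particular, $\cI(A_C)$ is independent of the presentation of $C$.

\begin{lemma}\label{lem:h}
Let $R_1,\ldots,R_s$ be $R$-algebras of finite type. Suppose that every homomorphism from $R$ to a valuation ring with algebraically closed fraction field factors through some $R_i$. Then $A\preceq\prod_iA_{R_i}$.
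\end{lemma}

\begin{proof}
We call the following families $\{C\to C_j\}$ of $R$-algebras of finite type elementary:
\begin{enumerate}
\item the empty family, when $C=0$;
\item $\{C/g,\ C/h\}$, where $gh=0$ in $C$;
\item $\{C[T]/(gT-h),\ C[T]/(hT-g)\}$, where $g,h\in C$;
\item $\{C[T]/q\}$, where $q$ is monic of positive degree.
\end{enumerate}
We show that $A_C\preceq\prod_jA_{C_j}$ in each case. We may assume $C=R$, and we lift $g,h,q$ to $Y_0$ and $Y_0[T]$. In case 1 we have $A=0$. In case 2 we have $\cI(A)=\cI(A/gh)$, and $A/gh$ is an extension of $A/g$ and $A/h$, so (A3) applies. In case 4, $A_{C_1}$ is a nonempty sum of copies of $A$.

In case 3, multiplication by $gT-h$ gives a map of diagrams of free $Y$-modules
\[ \bigl(Y[T]\to Y[T^{\pm1}]\leftarrow T^{-1}Y[T^{-1}]\bigr)\longrightarrow
   \bigl(Y[T]\to Y[T^{\pm1}]\leftarrow Y[T^{-1}]\bigr). \]
The pullbacks of these diagrams are $0$ and $Y$. Taking cofibers and tensoring with $A$, we obtain a fiber sequence
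\[ A\longrightarrow A_{C_1}\oplus A_{C_2}\longrightarrow A_{C_1}[T^{-1}], \]
and (A3) applies again.

Elementary families are stable under base change. They generate a topology on affine $R$-schemes of finite type in which a sieve covers if and only if it contains a finite composite of elementary families. The points of this site correspond to the $R$-algebras $V$ such that every $C\to V$ factors through a member of each elementary family of $C$ (see \cite[\S2]{GK}). The four conditions say that $V$ is a valuation ring with algebraically closed fraction field. Since all covers are finite, there are enough points by Deligne's theorem. Hence $\{R\to R_i\}$ is refined by a finite composite of elementary families. The lemma follows from \eqref{eq:monotone}.
\end{proof}

We shall apply the lemma to the covers given by Gabber's weak local uniformization theorem \cite[Exp.~VII, Thm.~1.1]{ILO}. Combined with the standard form of covers in the alteration topology \cite[Exp.~II, Thm.~3.2.1]{ILO} and the valuative criterion of properness, it reads as follows.
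\begin{itemize}
\item[(G)] An excellent domain $S$ has finitely many extensions $S\subset S_i$, which are regular domains, of finite type and generically finite over $S$, such that every homomorphism from $S$ to a valuation ring with algebraically closed fraction field factors through some $S_i$.
\end{itemize}

\subsection{Perfectoid covers}

In this subsection we realize by ring spectra the usual flat perfectoid cover of a regular local ring (cf.\ \cite{BIM}).

\begin{lemma}\label{lem:perfectoid}
Let $(Y,A,R)$ be a presented algebra with $R$ regular. Let $\mathfrak q$ be a prime of $R$ of height $d$ and residue characteristic $p$. There are $P$ and $\xi$ as in Proposition~\ref{prop:cdh}, a faithfully flat map $R_{\mathfrak q}\to R_\infty=W(P)/\xi$, a $Y_P$-algebra $D$ of type $(\xi,F_R)$, and a map of $\bS$-algebras $A\to D$ inducing
\[ A_*\otimes_RR_\infty\cong D_*. \]
Moreover, every local homomorphism from $R_{\mathfrak q}$ to a test ring extends to $R_\infty$.
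\end{lemma}

\begin{proof}
After localizing $Y$ and $A$, we may assume $R=R_{\mathfrak q}$. Choose a regular system of parameters $t_1,\ldots,t_d$, and elements $s_\alpha\in R$ lifting a $p$-basis of the residue field. Let $k$ be the perfection of that field. We construct four rings.
\begin{itemize}
\item $R_1=R[S_\alpha^{1/p^\infty}]/(S_\alpha-s_\alpha)$. It is free over $R$, and $R_1/(t)=k$.
\item $R_2$ is the $(t)$-adic completion of $R_1$. It is a complete regular local ring with parameters $t_i$ and residue field $k$.
\item $R_3=R_2[T_i^{1/p^\infty}]/(T_i-t_i)$. It is free over $R_2$.
\item $R_\infty$ is the $p$-adic completion of $R_3$.
\end{itemize}
We recall that the adic completion $\widehat N$ of a free module $N$ over a noetherian ring is flat. Furthermore, for a finitely generated module $M$, both the derived and the classical completions of $M\otimes N$ are $M\otimes\widehat N$. In particular, $R\to R_\infty$ is faithfully flat.

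By Cohen's theorem, $R_2=W(k)[[T_1,\ldots,T_d]]/(p-g)$, where $T_i\mapsto t_i$ and $g\in(T_1,\ldots,T_d)$. The $p$-adic completion of $W(k)[[T]][T^{1/p^\infty}]$ is $W(P)$. Hence $R_\infty=W(P)/\xi$ with $\xi=p-g$. This element is distinguished because $P$ is local and $\xi$ maps to $p\in W(k)$.

A local homomorphism from $R$ to a test ring extends to $R_1$ by choosing roots and then to $R_2$ by continuity. It extends to $R_3$ and $R_\infty$ in the same way.

Finally, lift the $s_\alpha$ and $t_i$ to $Y_0$, and perform the same four operations on the $Y$-algebra $A$. By the fact recalled above, we obtain a $p$-complete $Y$-algebra $D$ with $D_*=A_*\otimes_RR_\infty$ as rings. Lemma~\ref{lem:witt} makes $D$ a $Y_P$-algebra, and it is of type $(\xi,F_R)$.
\end{proof}

\subsection{The nilpotence theorem and the arcs of an excellent algebra}

In this subsection we show that an excellent algebra is controlled by the arcs which lie on it.

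\begin{theorem}\label{thm:nilpotence}
Let $A$ be an excellent algebra. There is $m$ such that $x^{\otimes m}\in\cI(A)$ whenever $x\in\cI(Q(V,F))$ for all arcs $(V,F)$ lying on $A$. If $R_A$ is regular, we may take $m=(\dim R_A+2)^2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:presentation} we may work with a presented algebra $(Y,A,R)$. Apply (G) to the quotients of $R$ by its minimal primes. This gives regular $R$-algebras $R_i$ to which Lemma~\ref{lem:h} applies, and every arc lying on $R_i$ lies on $R$. So it suffices to show that $m=(\dim R+1)^2$ works when $R$ is regular.

Let $x\in\pi_0X$ satisfy the hypothesis, and let $y$ be the Hurewicz image of $x^{\otimes m}$ in the finitely generated $R$-module $M=\pi_0(X^{\otimes m}\otimes A)$. We show that $y$ vanishes at every prime $\mathfrak q$.

If $\mathfrak q$ has residue characteristic zero, then some arc of residue characteristic zero lies on $R$. Hence $x$ is torsion, and $y=0$ in $M_{\mathfrak q}$.

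Otherwise take $D$ as in Lemma~\ref{lem:perfectoid}. There is a unit-preserving map $Q(P,\xi,F_R)\to D$. By Proposition~\ref{prop:cdh}, the image of $y$ in
\[ \pi_0(X^{\otimes m}\otimes D)=M\otimes_RR_\infty \]
is divisible by every power of $p$. Faithful flatness gives $y\in\bigcap_rp^rM_{\mathfrak q}$, which is zero by Krull's intersection theorem.
\end{proof}

\begin{proposition}\label{prop:excellent-arcs}
An arc lies on an excellent algebra $B$ if and only if it belongs to $\Arc(B)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:presentation} we may work with a faithful presented algebra $(Y,B,R)$. For an arc $(V,F)$ of residue characteristic zero, both conditions say that $R\otimes\bQ\ne0$. Here we use Lemma~\ref{lem:pure} for $V\otimes R$, and the fact that all formal group laws over a $\bQ$-algebra are isomorphic. So we assume that the residue characteristic is $p$, and we put $Q=Q(V,F)$.

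Suppose $(V,F)\in\Arc(B)$. The image of $\pi_0(Y_{V^\flat}\otimes Y)\to\pi_0(Q\otimes B)$ is a commutative pure $V$-algebra and receives a map from $R$. Over it, $F$ and $F_R$ are isomorphic, because they come from the two laws over $\pi_0(MP\otimes MP)$. By Lemma~\ref{lem:pure} the arc lies on $B$.

For the converse, by Lemma~\ref{lem:invariance} we may assume that $F=\psi F_R$ for some $\psi:R\to V$. Apply (G) to $R/\ker\psi$. Then $\psi$ factors through a regular domain $C=R[T]/(f_1,\ldots,f_l)$, and $C\to V$ is injective by generic finiteness. We claim that $(B_C)_*$ is not a torsion $C$-module. Localize at the prime $\ker(R[T]\to C)$. The homotopy of $B[T]$ is nonzero there by faithfulness. By Nakayama's lemma it stays nonzero when we take the successive cofibers of the $f_j$. This proves the claim. Since $\cI(B)\subset\cI(B_C)$, we may replace $B$ by $B_C$. Thus we assume that $R$ is a regular domain, $\psi$ is injective, and $B_*$ is not torsion.

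Apply Lemma~\ref{lem:perfectoid} at the inverse image of the maximal ideal of $V$, and extend $\psi$ to $R_\infty\to V$. By (T1) this comes from a map $P\to V^\flat$, and $V=W(V^\flat)/\xi$. Put
\[ D_V=D\otimes_{\bW(P)}\bW(V^\flat). \]
This is an algebra of type $(\xi,F)$ under $B$. The spectral sequence \eqref{eq:ss} becomes
\[ \Tor_s^R(B_t,V)\Longrightarrow\pi_{s+t}D_V. \]
Its terms are finitely presented $V$-modules and vanish for $s>\dim R$. After inverting $\varpi$, only the line $s=0$ remains, and it is nonzero. Hence $\pi_0D_V$ is a finite $V$-algebra in which $1$ is not torsion. By Nakayama's lemma $\varpi$ is not invertible in its torsion-free quotient, so $\pi_0D_V$ is pure.

There is a unit-preserving $Y_{V^\flat}$-module map $Q\to D_V$. The composite $Q\otimes B\to D_V\otimes D_V\to D_V$ induces a $V$-linear map on $\pi_0$ which preserves $1$. Therefore $\pi_0(Q\otimes B)$ is pure.
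\end{proof}

\subsection{Landweber exact algebras}

In this subsection we compute the arcs of a Landweber exact algebra. The flatness argument is that of \cite{HS,Naumann}.

\begin{lemma}\label{lem:landweber}
Let $B$ be a Landweber exact $\bS$-algebra.
\begin{enumerate}
\item[\rm(1)] An arc lies on $B$ if and only if it belongs to $\Arc(B)$. This holds for all arcs of residue characteristic zero. It holds for an arc of residue characteristic $p$ exactly when the special fiber has height at most $\hgt_pB$.
\item[\rm(2)] If $A$ is Landweber exact and $\hgt_pA\le\hgt_pB$ for all $p$, then $\cI(B)\subset\cI(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The even part $T=MU_*MU\otimes_{MU_*}R_B$ of $MU_*B$ is flat over $L$ by Landweber exactness (see \cite[\S2]{HS}). It classifies a homomorphism $\psi$ out of $R_B$ together with a strict isomorphism from the universal law to $\psi F_B$. Using the grading of $R_B$, any isomorphism can be made strict by rescaling $\psi$. By Landweber exactness, $R_B$ has geometric points of characteristic zero, and its geometric points of characteristic $p$ have exactly the heights $1\le h\le\hgt_pB$. By Lazard's classification, the image of $\Spec T\to\Spec L$ consists of all points with these characteristics and heights.

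For a homotopy $MU$-module $N$ we have $\pi_*(N\otimes B)=N_*\otimes_{MU_*}MU_*B$. For an arc of residue characteristic $p$ this gives $\pi_0(Q(V,F)\otimes B)=V\otimes_LT$. In any residue characteristic $V\otimes_LT$ is flat over $V$, so it is pure exactly when its special fiber is nonzero. By Lemma~\ref{lem:pure} it is pure exactly when the arc lies on $B$. Since $H\bQ\otimes B\ne0$, this proves (1).

In (2), the ring $R_A\otimes_LT$ is faithfully flat over $R_A$. So $A_*(X)\to(A\otimes B)_*(X)$ is injective for every $X$.
\end{proof}

\subsection{The classification}

In this subsection we combine the preceding results.

\begin{theorem}\label{thm:main}
Let each of $A$ and $B$ be Landweber exact or excellent. Then $A\preceq B$ if and only if every arc lying on $A$ lies on $B$. Consequently $\cC_A\simeq\cC_B$ if and only if the same arcs lie on $A$ and $B$. In that case there is an equivalence carrying $A\otimes(-)$ to $B\otimes(-)$.
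\end{theorem}

\begin{proof}
By Proposition~\ref{prop:criterion} it suffices to prove the first assertion. By Proposition~\ref{prop:excellent-arcs} and Lemma~\ref{lem:landweber}, the condition on arcs is $\Arc(A)\subset\Arc(B)$. It follows from $A\preceq B$ by Proposition~\ref{prop:arc}(b).

Conversely, suppose $\Arc(A)\subset\Arc(B)$. If $A$ is excellent, then $A\preceq B$ by Theorem~\ref{thm:nilpotence} and Proposition~\ref{prop:arc}(a). If both algebras are Landweber exact, it follows from Lemma~\ref{lem:landweber}.

It remains to treat the case where $A$ is Landweber exact and $B$ is excellent. We claim that $\hgt_pA\le\dim R_B$ for all $p$. Let $n\le\hgt_pA$ be a positive integer. Choose a test ring $V$ with elements $c_0=p,c_1,\ldots,c_{n-1}$ whose absolute values are multiplicatively independent and satisfy
\[ 0<|c_0|<\cdots<|c_{n-1}|<1. \]
Let $F$ be a law with $v_i=c_i$ for $i<n$ and $v_n=1$. The arc $(V,F)$ lies on $A$, and hence on $B$ through some $\psi:R_B\to V'$. The ideal $I_{p,i+1}$ generates $c_iV'$, so $|c_i|$ is the absolute value of an element of $\psi(R_B)$. The induced valuation on the fraction field of $\psi(R_B)$ therefore has rational rank at least $n$. Abhyankar's inequality \cite{Abhyankar} bounds this rank by $\dim R_B$, which proves the claim.

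Let $E$ be the product over all primes $p$ of the Johnson--Wilson spectra $E(\hgt_pA)$ at $p$, where $E(0)=H\bQ$. It is Landweber exact with the same heights as $A$, so $\cI(E)=\cI(A)$. Each factor is excellent with a regular coefficient ring of dimension at most $\dim R_B+1$, and all its arcs belong to $\Arc(B)$. Theorem~\ref{thm:nilpotence} applies to all factors with the same exponent $(\dim R_B+3)^2$. Hence $A\preceq B$.
\end{proof}

\subsection{Examples}

In this subsection we give some applications. The first follows from Theorem~\ref{thm:main}, Lemma~\ref{lem:landweber}, and Torii's equivalence $\cC_{E(n)}\simeq L_n\Sp$ \cite[\S5.4]{Torii}.

\begin{corollary}
Let $A$ be excellent or Landweber exact. Then $\cC_A\simeq L_n\Sp$ if and only if the arcs lying on $A$ are exactly those of residue characteristic zero and those of residue characteristic $p$ with special fiber of height at most $n$.
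\end{corollary}

Next, we consider connective theories.

\begin{corollary}\label{cor:connective}
For $n\ge1$ there is an equivalence $\cC_{BP\langle n\rangle}\simeq\cC_{\tau_{\ge0}E_n}$.
\end{corollary}

\begin{proof}
Let $R$ and $R'$ be the rings $\bZ_{(p)}[v_1,\ldots,v_n]$ and $(\pi_0E_n)[u]$, in either order. Both are torsion-free $\bZ_{(p)}$-algebras, so we need only consider residue characteristic $p$. For $\phi:R\to V$ and $t\in V$, define $\phi_t(a)=t^{|a|/2}\phi(a)$ on homogeneous elements. Then $\phi_tF_R$ is the law $t^{-1}(\phi F_R)(tx,ty)$, an expression which also makes sense for $t=0$. This rescaling carries isomorphic laws to isomorphic laws.

Every homomorphism $\chi:R\to V$ is $\phi_t$ for some $\phi$ whose special fiber has height at most $n$. For $(\pi_0E_n)[u]$ we take $t=\chi(u)$ and $\phi(u)=1$. For $\bZ_{(p)}[v_1,\ldots,v_n]$ we take $|t|=\max_i|\chi(v_i)|^{1/(p^i-1)}$, and we put $\phi(v_i)=1$ if $t=0$. By Lemma~\ref{lem:landweber}, $(V,\phi F_R)$ lies on $E(n)$ and on $E_n$. Hence it lies on $R'$ through some $\psi$. Then $(V,\chi F_R)$ lies on $R'$ through $\psi_t$, and Theorem~\ref{thm:main} applies.
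\end{proof}

We now show that the height does not suffice.

\begin{corollary}\label{cor:ramified}
Put $A_r=E_2/(u_1^r-p)$ for $r\ge1$. The geometric points of $(A_r)_*$ have heights $0$ and $2$, and $A_r$ is Bousfield equivalent to $H\bQ\vee K(2)$. The quasi-categories $\cC_{A_r}$ are pairwise inequivalent.
\end{corollary}

\begin{proof}
The spectrum $A_r[u_1^{-1}]$ is rational and nonzero, and $A_r/u_1\simeq E_2/(p,u_1)$. This gives the first two assertions. There are arcs on $A_r$ for which $p$ is a nonzero nonunit of $V$. Each of them satisfies $(I_{p,2}V)^r=pV$, and so lies on no $A_s$ with $s\ne r$.
\end{proof}

Finally, we show that Theorem~\ref{thm:main} needs a finiteness hypothesis.

\begin{example}\label{ex:finiteness}
Let $E=E_3$, $I=(p,u_1,u_2)$, and $B=L_2E$. The description of $L_2E$ by local cohomology \cite{GM} gives an exact sequence
\[ 0\to E_*\to B_*\to\Sigma^{-2}E_*/I^\infty\to0. \]
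So $B$ is an even commutative $\bS$-algebra. Since $H^0_I(E_*)=H^1_I(E_*)=0$, we have $B_*=E_*\oplus N$, where $N\cong\Sigma^{-2}E_*/I^\infty$ is the ideal of $I$-power torsion. It satisfies $N^2=0$, being $p$-divisible and $p$-power torsion. Hence the same arcs lie on $E_*$ and on $B_*$. However, let $X$ be a finite spectrum of type $3$ with dual $X^\vee$. The coevaluation in $\pi_0(X\otimes X^\vee)$ belongs to $\cI(B)$, and none of its powers belongs to $\cI(E)$. By Proposition~\ref{prop:criterion}, $\cC_B\not\simeq\cC_E$.
\end{example}

\section{Proof of Proposition~\ref{prop:cdh}}\label{sec:proof}

In this section we complete the argument. We first treat valuation rings and then use the cdh topology.

Put $S=k[[T_1,\ldots,T_d]]$ and $Q=Q(P,\xi,F)$. Let $x\in\pi_0X$ be as in the proposition, and fix $r\ge1$. For a perfect $P$-algebra $P'$ we define an $\bS$-algebra
\[ \cD(P')=\End(\bS/p^r)\otimes Q\otimes_{\bW(P)}\bW(P'). \]
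An element of $\cI(\cD(P))$ acts by zero on $Q/p^r$, so its Hurewicz image in $Q$-homology is divisible by $p^r$. Thus it suffices to prove that
\begin{equation}\label{eq:goal}
x^{\otimes(d+1)^2}\in\cI(\cD(P)).
\end{equation}
The functor $\cD$ preserves filtered colimits. It also carries squares of perfect rings which are homotopy pullbacks to pullback squares. Indeed, the corresponding statements for $\bW$ hold after smashing with $H\bF_p$, and hence modulo $p$.

\subsection{Valuation rings}

In this subsection we pass from test rings to arbitrary valuation rings.

\begin{lemma}\label{lem:stalk}
For every valuation ring $V$ with a homomorphism $S\to V$, we have $x^{\otimes(d+1)}\in\cI(\cD(V_\perf))$.
\end{lemma}

\begin{proof}
We first show that $x^{\otimes e}\in\cI(\cD(V_0))$ if $V_0$ is a perfect valuation ring over $P$ of rank at most $e$, where $e\ge1$.

For $e=1$, choose a faithfully flat map from $V_0$ to a test ring $V_1$. By (T2) and the hypothesis, $x\in\cI(Q(V_1,\xi,F))\subset\cI(\cD(V_1))$. The homotopy groups of $X\otimes\cD(V_0)$ are killed by $p^{2r}$, and $W(V_0)/p^{2r}\to W(V_1)/p^{2r}$ is faithfully flat. By \eqref{eq:ss}, these groups inject into those of $X\otimes\cD(V_1)$. Hence $x\in\cI(\cD(V_0))$.

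If $V_0$ has rank $e>1$, let $\mathfrak p$ be its prime of height one, with residue field $\kappa$. The sequence
\[ 0\to V_0\to(V_0)_{\mathfrak p}\oplus V_0/\mathfrak p\to\kappa\to0 \]
is exact. So the fiber of $\cD(V_0)\to\cD((V_0)_{\mathfrak p})$ is the fiber of $\cD(V_0/\mathfrak p)\to\cD(\kappa)$, which is a $\cD(V_0/\mathfrak p)$-module. The claim follows by induction and (A3).

Now let $V$ be arbitrary. Intersect $V$ with the fraction field of the image of $S$, and let $V_0$ be the perfection of the result. Its rank is at most $d$, since valuative dimension and Krull dimension agree for noetherian rings \cite[Prop.~2.3.2]{EHIK}. The map $\cD(V_0)\to\cD(V_\perf)$ finishes the proof.
\end{proof}

\subsection{Descent for the cdh topology}

In this subsection we prove \eqref{eq:goal}. We use the following facts about the cdh topology on $S$-schemes of finite type.
\begin{itemize}
\item A presheaf of spectra is a sheaf if and only if it vanishes on the empty scheme and sends Nisnevich squares and abstract blowup squares to pullbacks \cite[\S2.1]{EHIK}.
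\item The henselian valuation rings over $S$ form a conservative family of points for sheaves of sets \cite[Thms.~2.3 and~2.6]{GK}.
\item The associated $\infty$-topos has homotopy dimension at most $d$ \cite[\S2.4]{EHIK}. Hence the global sections of a $(d+1)$-connective sheaf of spectra have $\pi_0=0$ \cite[Lem.~7.2.1.7]{HTT}.
\item The presheaf $T\mapsto R\Gamma(T_\perf,\mathcal O)$ is an $h$-sheaf, and hence a cdh sheaf \cite[Thm.~4.1]{BS}.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:cdh}]
The functor $\Spec C\mapsto\bW(C_\perf)$ satisfies Zariski descent, as we see by smashing with $H\bF_p$. So it extends to a Zariski sheaf $\mathcal W$ on $S$-schemes of finite type. Each $\mathcal W(T)$ is a finite limit of values on affine schemes. It is therefore bounded below and $p$-complete, and
\[ H\bF_p\otimes\mathcal W(T)\simeq R\Gamma(T_\perf,\mathcal O). \]
It follows that $\mathcal W$ is a cdh sheaf. Hence
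\[ \mathcal F=\End(\bS/p^r)\otimes Q\otimes_{\bW(P)}\mathcal W \]
is a cdh sheaf of $\bS$-algebras. Its global sections are $\cD(P)$, and its stalk at a henselian valuation ring $V$ is $\cD(V_\perf)$.

Put $y=x^{\otimes(d+1)}$ and $X'=X^{\otimes(d+1)}$. The Hurewicz image of $y$ is a map from the unit sheaf to $X'\otimes\mathcal F$. By Lemma~\ref{lem:stalk}, its class in the sheaf $\pi_0(X'\otimes\mathcal F)$ vanishes at every point, and so is zero. Thus the map lifts to $\mathcal G=\tau_{\ge1}(X'\otimes\mathcal F)$. The Hurewicz image of $y^{\otimes(d+1)}$ then factors through the multiplication map
\[ \mathcal G^{\otimes(d+1)}\longrightarrow(X')^{\otimes(d+1)}\otimes\mathcal F. \]
The source is $(d+1)$-connective, so this Hurewicz image is zero. This proves \eqref{eq:goal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abhyankar} S.~Abhyankar, On the valuations centered in a local domain, Amer. J. Math. 78 (1956).

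\bibitem{BIM} B.~Bhatt, S.~Iyengar, and L.~Ma, Regular rings and perfect(oid) algebras, Comm. Algebra 47 (2019).

\bibitem{BM} B.~Bhatt and A.~Mathew, The arc-topology, Duke Math. J. 170 (2021).

\bibitem{BMS} B.~Bhatt, M.~Morrow, and P.~Scholze, Integral $p$-adic Hodge theory, Publ. Math. IH\'ES 128 (2018).

\bibitem{BS} B.~Bhatt and P.~Scholze, Projectivity of the Witt vector affine Grassmannian, Invent. Math. 209 (2017).

\bibitem{BSY} R.~Burklund, T.~Schlank, and A.~Yuan, The Chromatic Nullstellensatz, arXiv:2207.09929.

\bibitem{EHIK} E.~Elmanto, M.~Hoyois, R.~Iwasa, and S.~Kelly, Cdh descent, cdarc descent, and Milnor excision, Math. Ann. 379 (2021).

\bibitem{Emmanouil} I.~Emmanouil, Mittag-Leffler condition and the vanishing of $\lim^1$, Topology 35 (1996).

\bibitem{FF} L.~Fargues and J.-M.~Fontaine, Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique, Ast\'erisque 406 (2018).

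\bibitem{GK} O.~Gabber and S.~Kelly, Points in algebraic geometry, J. Pure Appl. Algebra 219 (2015).

\bibitem{GM} J.~Greenlees and J.~P.~May, Completions in algebra and topology, in Handbook of Algebraic Topology, North-Holland, 1995.

\bibitem{HW} J.~Hahn and D.~Wilson, Quotients of even rings, arXiv:1809.04723.

\bibitem{HopkinsSmith} M.~Hopkins and J.~Smith, Nilpotence and stable homotopy theory II, Ann. of Math. 148 (1998).

\bibitem{HS} M.~Hovey and N.~Strickland, Comodules and Landweber exact homology theories, Adv. Math. 192 (2005).

\bibitem{ILO} L.~Illusie, Y.~Laszlo, and F.~Orgogozo (eds.), Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents, Ast\'erisque 363--364 (2014).

\bibitem{HTT} J.~Lurie, Higher Topos Theory, Ann. of Math. Stud. 170, 2009.

\bibitem{HA} J.~Lurie, Higher Algebra, 2017.

\bibitem{Ell} J.~Lurie, Elliptic Cohomology II: Orientations, 2018.

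\bibitem{MMRS} L.~Ma, P.~McDonald, R.~R.G., and K.~Schwede, The Brian\c{c}on--Skoda theorem for pseudo-rational and Du Bois singularities and uniformity in excellent rings, arXiv:2510.11540.

\bibitem{MM} Z.~Mao and S.~Mondal, On a question of Bhatt, arXiv:2612.37867.

\bibitem{Mathew} A.~Mathew, The Galois group of a stable homotopy theory, Adv. Math. 291 (2016).

\bibitem{Mathew2} A.~Mathew, A thick subcategory theorem for modules over certain ring spectra, Geom. Topol. 19 (2015).

\bibitem{Naumann} N.~Naumann, The stack of formal groups in stable homotopy theory, Adv. Math. 215 (2007).

\bibitem{Torii} T.~Torii, On quasi-categories of comodules and Landweber exactness, arXiv:1612.03265.

\end{thebibliography}

\end{document}
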